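\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{C-Complexes, Cut Vertices and Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mj, Scott and Swarup proved that a one-ended group splits if it has a
one-ended codimension one subgroup whose $C$--complex is disconnected. We give
a short elementary proof. After one explicit change of the almost invariant
set, the components of the $C$--complex become the vertices of a connected
graph with a cut vertex. No regular neighbourhoods, good position or cube
complexes are needed. The proof also applies when the subgroup merely contains
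a codimension one subgroup.
\end{abstract}

\section{Introduction}

Suppose that a surface immersed in a closed $3$--manifold $M$ lifts to a family
of properly embedded planes in the universal cover, and that the union of these
planes is disconnected. Planes in the same component may meet in a complicated
way, but each plane has every other component entirely on one side of it. One
can therefore look for a splitting of $\pi_1(M)$ by asking only which
components separate which. Our purpose is to show that the same situation can
be arranged, exactly and not just coarsely, for an almost invariant subset of a
group. This leads directly to the splitting theorem of Mj, Scott and Swarup
\cite{mss}.

\subsection{Statement of Results}

We write $e(G)$ and $e(G,H)$ for the numbers of ends of a group and of a pair.
The complex $C(G,H)$, recalled in subsection \ref{complexes}, records which
conjugates of $H$ have infinite intersection. We prove the following.

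\medskip

\noindent\textbf{Theorem \ref{split}} Let $H\leq G$ be finitely generated
groups with $e(G)=e(H)=1$, and suppose that $e(G,K)\geq2$ for some subgroup $K$
of $H$. If $C(G,H)$ is disconnected, then $G$ splits over a subgroup of the
stabilizer of a component of $C(G,H)$.

\medskip

The case $K=H$ is the main theorem (Theorem 2.3) of \cite{mss}, and the reader
may take $K=H$ throughout. Allowing a smaller $K$, which need not be finitely
generated, adds nothing to the proof.

The main step is Lemma \ref{cosets}, in which each coset of $H$ outside the
base component is moved to the side of the almost invariant set that contains
its end. Our argument builds on Kropholler's treatment of malnormal subgroups
\cite{krop} and on Niblo's use of cut vertices \cite{niblo}. These debts, and
the earlier proofs, are discussed at the end of section \ref{main}.

\subsection{Almost invariant sets}

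Let $K$ be a subgroup of $G$, and write $A^{\ast}$ for the complement of a
subset $A$ of $G$. We call $A$ \textit{$K$--finite} if $A\subset KF$ for some
finite set $F$. A set $X\subset G$ is \textit{$K$--almost invariant} if $KX=X$
and the symmetric difference of $X$ and $Xg$ is $K$--finite for every $g\in G$.
It is \textit{nontrivial} if neither $X$ nor $X^{\ast}$ is $K$--finite. The
inequality $e(G,K)\geq2$ means that such a nontrivial set exists. Right
translates of $K$--finite sets are $K$--finite, so a left $K$--invariant set
which differs from a nontrivial $K$--almost invariant set by a $K$--finite set
is again nontrivial and $K$--almost invariant.

For a set $A$ of vertices of a graph, let $\partial A$ consist of the points of
$A$ having a neighbour outside $A$. A finitely generated group has one end when
it is infinite and, in its Cayley graph for any finite generating set, every
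set with finite boundary is finite or has finite complement.

A splitting is a nontrivial amalgam or an HNN extension. The only result we
quote in the proof is the basic fact of Bass--Serre theory
\cite[Chapter I]{serre}: \textit{if a finitely generated group acts on a tree
without inversions and fixes no vertex, then it splits over the stabilizer of
some edge.}

\subsection{C--complexes\label{complexes}}

For an infinite subgroup $H$ of $G$, the complex $C(G,H)$ of \cite{mj} has
vertex set $G/H$. Finitely many vertices span a simplex when their stabilizers
have infinite intersection. In particular, distinct vertices $uH$ and $vH$ are
adjacent when $uHu^{-1}\cap vHv^{-1}$ is infinite.

Let $L$ be the stabilizer of the component containing the vertex $H$, so that
$H\leq L$. Two vertices $uH$ and $vH$ lie in the same component exactly when
$uL=vL$. Thus the components are indexed by the set
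\[
P=G/L,
\]
and $C(G,H)$ is disconnected exactly when $L\neq G$. We shall regard the
members of $P$ as subsets of $G$. They are infinite, and they partition $G$.

\section{Nesting and splittings\label{main}}

In this section $G$, $H$ and $K$ satisfy the hypotheses of Theorem \ref{split}.
Choose a finite generating set $S=S^{-1}$ of $G$ which contains generators of
$H$. We work in the Cayley graph in which $g$ is joined to $gs$ for $s\in S$.
Each coset $uH$ spans a copy of a Cayley graph of $H$, which is connected and
one-ended.

Write $N_r(A)$ for the set of vertices within distance $r$ of $A$. Every
$K$--finite set lies in some $N_r(H)$. If $X$ is $K$--almost invariant, then
$\partial X=\bigcup_{s\in S}(X-Xs)$ is $K$--finite, and so is
$\partial X^{\ast}$. Also, for every $r$,
\begin{equation}
N_r(uH)\cap N_r(vH)\text{ is finite whenever }uL\neq vL. \label{finite}
\end{equation}
Indeed these two neighbourhoods are finite unions of right cosets of
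$uHu^{-1}$ and of $vHv^{-1}$ respectively. Two such cosets are either disjoint
or meet in a right coset of the finite group $uHu^{-1}\cap vHv^{-1}$.

\begin{lemma}
\label{cosets}There is a nontrivial $K$--almost invariant subset $X$ of $G$
such that every member of $P$ other than $L$ is contained in $X$ or in
$X^{\ast}$.
\end{lemma}

\begin{proof}
Take any nontrivial $K$--almost invariant set $Y$. If $u\notin L$, then by
(\ref{finite}) the coset $uH$ has finite intersection with every $K$--finite
set, and in particular with $\partial Y$. As $uH$ is one-ended, exactly one of
$uH\cap Y$ and $uH\cap Y^{\ast}$ is infinite. Put
\[
X=(Y\cap L)\ \cup\ \bigcup\{uH: u\notin L\text{ and }uH\cap Y\text{ is
infinite}\}.
\]
Then $KX=X$. The symmetric difference $D$ of $X$ and $Y$ is $K$--invariant and
meets each left coset of $H$ in a finite set. A coset which misses $\partial Y$
lies in $Y$ or in $Y^{\ast}$, being connected, and so misses $D$. Hence, if
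$\partial Y\subset KF$ with $F$ finite, we have $D\subset KFH$, and
$D=K(D\cap FH)$ is $K$--finite. So $X$ is nontrivial and $K$--almost invariant.

Each coset $uH$ outside $L$ lies in $X$ or in $X^{\ast}$, and it remains to see
that two such cosets which are adjacent in $C(G,H)$ lie in the same one.
Suppose instead that $uH\subset X$ and $vH\subset X^{\ast}$, with
$J=uHu^{-1}\cap vHv^{-1}$ infinite. As $Ju\subset uH$ and $Jv\subset vH$, the
infinite set $Ju$ lies both in $uH$ and in the $K$--finite set $X-Xv^{-1}u$.
This contradicts (\ref{finite}).
\end{proof}

\subsection{A nesting Lemma}

We fix $X$ as in Lemma \ref{cosets}.

\begin{definition}
The \textsl{sides} of a coset $a\in P$ are the sets $gX$ and $gX^{\ast}$ with
$g\in a$.
\end{definition}

Translating Lemma \ref{cosets}, we see that a side of $a$ either contains or
misses each member of $P$ other than $a$. The next lemma is a form of
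Kropholler's corner argument \cite{krop}.

\begin{lemma}
\label{nest}Let $a$ and $b$ be distinct members of $P$. If $U$ is a side of $a$
which misses $b$, and $V$ is a side of $b$ which misses $a$, then $U\cap V$ is
empty.
\end{lemma}

\begin{proof}
There are $u\in a$, $v\in b$ and $r$ such that $\partial U\subset N_r(uH)$ and
$\partial V\subset N_r(vH)$. From any point of $\partial U\cap V$ there is a
path of length at most $r$ to $uH$. As $uH\subset a\subset V^{\ast}$, this path
meets $\partial V$. Thus $\partial U\cap V$ lies in $N_r(uH)\cap N_{2r}(vH)$,
which is finite by (\ref{finite}). By symmetry $U\cap\partial V$ is finite, and
these two sets make up $\partial(U\cap V)$. Since $e(G)=1$ and $U\cap V$ misses
the infinite set $a$, it follows that $U\cap V$ is finite.

But $U\cap V$ misses $a$ and $b$, and contains or misses every other member of
$P$. As these are all infinite, $U\cap V$ is empty.
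\end{proof}

\subsection{Splitting Theorem}

\begin{theorem}
\label{split}Let $H\leq G$ be finitely generated groups with $e(G)=e(H)=1$, and
suppose that $e(G,K)\geq2$ for some subgroup $K$ of $H$. If $C(G,H)$ is
disconnected, then $G$ splits over a subgroup of the stabilizer of a component
of $C(G,H)$.
\end{theorem}

\begin{proof}
For distinct $a,b\in P$, let $I(a,b)=I(b,a)$ be the set of $c\in P-\{a,b\}$
having a side which contains $a$ and misses $b$. This set is finite. For fix
$x\in a$ and $y\in b$. If $gX$ contains just one of $x$ and $y$, then $g^{-1}$
lies in the symmetric difference of $Xx^{-1}$ and $Xy^{-1}$, which is
$K$--finite. So there are only finitely many possibilities for $gK$, and hence
for $gL$.

Let $\Delta$ be the graph with vertex set $P$ in which distinct $a$ and $b$ are
joined when $I(a,b)$ is empty. Then $G$ acts on $\Delta$, transitively on the
vertices.

\smallskip\textit{The graph $\Delta$ is connected.} Let $c\in I(a,b)$. We claim
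that $I(a,c)\subset I(a,b)-\{c\}$. Take a side $U$ of $c$ with $a\subset U$ and
$b\subset U^{\ast}$. Given $d\in I(a,c)$, take a side $V$ of $d$ which contains
$a$ and misses $c$. One of $U$ and $U^{\ast}$ misses $d$, and by Lemma
\ref{nest} that one also misses $V$. It cannot be $U$, as $a\subset U\cap V$.
So $U^{\ast}$, and with it $b$, misses both $d$ and $V$. Hence $d\in I(a,b)$,
which proves the claim. By symmetry $I(c,b)\subset I(a,b)-\{c\}$. Induction on
$|I(a,b)|$ now gives a path from $a$ to $b$.

\smallskip\textit{Deleting the vertex $L$ disconnects $\Delta$.} Choose
$t\notin L$. If $X$ were contained in $L$, then $X=X-Xt$ would be $K$--finite.
So by Lemma \ref{cosets}, $X$ contains a member of $P-\{L\}$, and likewise so
does $X^{\ast}$. This divides $P-\{L\}$ into two nonempty classes. No edge
joins them, since $L\in I(a,b)$ for $a$ and $b$ in different classes.

\smallskip\textit{The tree.} We finish with the usual tree of blocks of
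$\Delta$. A \textit{block} is a maximal set of vertices spanning a subgraph
which is connected, has an edge, and stays connected when any one vertex is
deleted. Let $T$ be the bipartite graph which joins each $a\in P$ to each block
containing it. By Zorn's lemma every edge of $\Delta$ lies in a block, so $T$
is connected. If $a_1,B_1,\ldots,a_n,B_n$ were an embedded circuit in $T$, then
$B_1\cup\cdots\cup B_n$ would stay connected when any vertex was deleted, since
each $B_i$ does and at most one $a_i$ is lost. This contradicts maximality, so
$T$ is a tree.

The action of $G$ on $T$ preserves the two types of vertex, so it has no
inversions. As $G$ is transitive on $P$ and $|P|>1$, it fixes no member of $P$.
A block fixed by $G$ would be the whole of $P$, which is impossible as deleting
$L$ disconnects $\Delta$. Hence $G$ splits over the stabilizer of an edge of
$T$. That edge has an endpoint in $P$, so its stabilizer preserves a component
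of $C(G,H)$.
\end{proof}

The proof in \cite{mss} begins by showing that translates of an almost
invariant set which belong to different components do not cross, so that they
are nested up to a small error. The passage from there to a splitting rests on
the existence of good position \cite{nsss}, on the resulting partial order of
almost inclusion, and on the theorems that cross-connected components form a
discrete pretree and that the associated tree is minimal (Theorems 3.8 and 5.2
of \cite{ss-book}). A second route is indicated in \cite{mss}. One removes the
errors by putting the set in very good position \cite{nsss}, and then uses
Niblo's results \cite{niblo}, which come from cut vertices of Sageev's cube
complex \cite{sageev}. Very good position is also used in \cite{ss-adapted} to
simplify the theory of regular neighbourhoods.

Both routes require control over translates belonging to the same component.
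Here these are never compared. The formula in Lemma \ref{cosets} removes the
errors between different components, and transitivity on $P$ takes the place of
the minimality theorem.

Several ingredients are borrowed. The use of right invariance to turn a finite
corner into an empty one is due to Kropholler, in the malnormal case (see
Theorem 4.9 and Lemma 4.17 of \cite{krop}). The boundary estimate in Lemma
\ref{nest} is akin to that in Lemma 2.2 of \cite{mss}, and almost invariant
sets which respect a family of cosets are studied in \cite{ss-adapted}. The
sets $I(a,b)$ imitate the betweenness relation of \cite{ss-book}, the graph
$\Delta$ is defined in the manner of the projection complexes of \cite{bbf},
and the idea of splitting along cut vertices is taken from \cite{niblo}. What
we add is that one-endedness of $H$ gives right invariance under the whole of
$L$, away from $L$ itself, so that the construction can be carried out directly
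on $G/L$.

\section{An application}

A subgroup $H$ is \textit{almost malnormal} in $G$ if $H\cap gHg^{-1}$ is
finite for all $g\notin H$. For such subgroups the same tree gives Kropholler's
theorem \cite[Theorem 4.9]{krop}, in the form which is proved by separate
arguments in Theorems 3.3 and 3.6 of \cite{mss}. The hypothesis of the first
part below is written there as $\widetilde{e}(G,H)\geq2$, which is equivalent
by Lemma 2.40 of \cite{ss-book}.

\begin{corollary}
Let $H\leq G$ be finitely generated groups with $e(G)=e(H)=1$, and suppose that
$H$ is proper and almost malnormal in $G$.

\begin{enumerate}
\item If $e(G,K)\geq2$ for some $K\leq H$, then $G$ splits over a subgroup of
$H$.

\item If $e(G,H)\geq2$, then $G$ splits over $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
The complex $C(G,H)$ has no edges, so $L=H$ and the first part follows from
Theorem \ref{split}.

For the second, take $K=H$. It suffices to show that $H$ preserves every block
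$B$ containing the vertex $a=H$, since then all edge stabilizers of $T$ are
conjugate to $H$. Let $b\in B$ be a neighbour of $a$ in $\Delta$, and let
$h\in H$. If $hb\neq b$, then $I(b,hb)$ is empty. Indeed it does not contain
$a$, whose only sides are the $H$--invariant sets $X$ and $X^{\ast}$, and any
other member would belong to one of the empty sets $I(a,b)$ and $I(a,hb)$. Thus
$\{a,b,hb\}$ spans an edge or a triangle, and so lies in a block $B^{\prime}$.
As $T$ is a tree, blocks with two common vertices are equal. Hence
$B=B^{\prime}=hB$.
\end{proof}

\end{document}
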